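\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Top}{\mathrm{Top}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\allowdisplaybreaks

\title{Covering Curves by Rectangles and General Scheduling on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive scheduling on related machines with arbitrary costs. Each of $n$ jobs is available at time $0$ and pays its own non-decreasing function of its completion time, and the total payment is to be minimized. When the machines have equal speeds, Bansal and Batra~\cite{BB} obtained a constant-factor approximation. For arbitrary speeds we know of no earlier guarantee better than $n$. We determine the approximability up to a constant factor: there is a randomized $O(\log n)$ approximation, and an $o(\log n)$ approximation is NP-hard.

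\medskip

As in~\cite{BB}, we view the problem as geometric covering with non-uniform capacities. Postponing a job becomes a rectangle in the plane, and every feasibility constraint becomes a convex curve that must gain enough height inside the chosen rectangles. There are exponentially many curves, so the usual analysis of randomized rounding does not apply. We show that knapsack cover inequalities force the relevant curves to be almost totally ordered, and hence to form polynomially many clusters. Slicing the rectangles by height then lets us handle an entire cluster at the price of a single constraint.
\end{abstract}

\section{Introduction}
In the General Scheduling Problem (GSP), job $j\in[n]$ has a size $p_j$ and a non-negative, non-decreasing cost function $f_j$. A schedule that completes $j$ at time $C_j$ costs $\sum_j f_j(C_j)$. Weighted completion time, weighted tardiness, the weight of late jobs and hard deadlines are all special cases, and different jobs may use different ones. We consider $m$ \emph{related} machines with speeds $s_1\ge\dots\ge s_m$, where machine $i$ performs $s_i$ units of work per unit of time. All jobs are available at time $0$. Jobs may be preempted and migrated, but a job cannot use two machines at once. In the standard notation this is $Q\,|\,\mathrm{pmtn}\,|\sum f_j(C_j)$.

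On one machine, Bansal and Pruhs~\cite{BP} gave an $O(1)$ approximation, which was improved to $4+\epsilon$ by Cheung et al.~\cite{CMSV}. Armbruster, Rohwedder and Wiese~\cite{ARW} obtain $2+\epsilon$ in quasi-polynomial time, even with release times. On identical machines, Moseley~\cite{Mos} introduced a strong LP relaxation and proved a doubly logarithmic bound. Bansal and Batra~\cite{BB} then reached $O(1)$ by viewing his constraints as a geometric covering problem with non-uniform capacities.

Much less is known once the speeds differ. Feasibility of given deadlines can be decided in polynomial time~\cite{SC,FG}. One can therefore minimize $\max_j f_j(C_j)$, which gives a factor of $n$ for the sum. Better results are known for particular objectives, such as weighted completion time~\cite{CK}, and for profit maximization~\cite{IM}. To our knowledge, it has been open whether GSP on related machines admits a constant, or even a polylogarithmic, approximation. The usual device of rounding the speeds is not available, since an arbitrarily small loss of speed can make a hard deadline impossible to meet.

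\subsection{Our Results}
We answer both questions.

\begin{theorem}\label{thm:main}
GSP on related machines with a common release time has a randomized $O(\log n)$ approximation. The algorithm always meets this guarantee and runs in expected polynomial time.
\end{theorem}

\begin{theorem}\label{thm:hard}
For some constant $\gamma>0$, it is NP-hard to approximate this problem within $\gamma\log n$, even if all cost functions take values in $\{0,1,\infty\}$.
\end{theorem}

Thus the constant guarantee for identical machines does not extend to related machines unless $\mathrm{P}=\mathrm{NP}$. Theorem~\ref{thm:main} uses no speed augmentation, and its ratio does not depend on the sizes or the speeds. The instances in Theorem~\ref{thm:hard} have many distinct speeds, each with polynomially many bits. We do not determine the best ratio when the number of distinct speeds is small.

\paragraph{A geometric view.}
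The method of~\cite{BB}, which extends that of Chakrabarty, Grant and K\"onemann~\cite{CGK}, starts from an LP with knapsack cover inequalities. It represents each set by the region below its capacity profile and replaces each demand by counting constraints at different heights. The point is that these counting constraints keep the geometry of the profiles.

For related machines we draw time horizontally and work vertically. Moving the deadline of job $j$ from $c$ to $d$ is the rectangle $(c,d]\times[0,p_j)$. A constraint is a convex curve whose slopes are machine speeds, and the capacity that a rectangle supplies to it is the height gained by the curve inside the rectangle. For identical machines the curves are just $\max(t-b,0)$, and one recovers the covering problem on a line from~\cite{BB}. With $\ell$ distinct speeds there are $n^{O(\ell)}$ curves. The standard bound for covering integer programs~\cite{KY} is then $O(\ell\log n)$, which is of no use for large $\ell$.

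\paragraph{Handling exponentially many curves.}
We assign to each curve a scale $\theta$, determined by the LP solution. An uncrossing argument shows that the slopes of two relevant curves are pointwise comparable, up to an $L_1$ error of $O(\theta)$. It follows that these curves fall into $n^{O(1)}$ clusters, each of radius $O(\theta)$. This plays the role that Karger's bound on small cuts~\cite{Kar} plays in capacitated network design~\cite{CCKK}.

A cluster may still contain exponentially many curves, and they may use very different rectangles. Here we slice the rectangles by height, with heights measured from the center of the cluster. At each height, the jobs that help a given curve form a few blocks of the list of jobs sorted by size. The number of blocks, integrated over all heights, is $O(\theta)$. So it is enough to control polynomially many blocks, each with an additive error of $O(\log n)$.

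\subsection{Preliminaries}
We write $y_+=\max(y,0)$ and $p(J)=\sum_{j\in J}p_j$. Sizes and speeds are positive integers. The functions $f_j$ take values in $\mathbb{Z}_{\ge0}\cup\{\infty\}$, are accessed by a value oracle, and are charged at the completion time rounded up to an integer. Finer time units can be had by rescaling, as our running time is polynomial in the bit length of the numbers. We may assume $n\ge2$ and $m\le n$. We set $s_i=0$ for $i>m$, and define
\[ g(k)=\sum_{i\le k}s_i, \qquad \varphi(y)=\sum_{i}(s_i-y)_+ . \]
Removing the times at which all machines are idle does not increase the cost. So some optimal schedule ends by time $T=\sum_jp_j$.

\paragraph{Feasible deadlines.}
For a vector $C$ of deadlines and $J\subseteq[n]$, let $N^C_J(t)=|\{j\in J: C_j\ge t\}|$. The following criterion is classical~\cite{SC,FG}. Appendix~\ref{app} recalls its proof.

\begin{theorem}\label{thm:feas}
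The deadlines $C$ can be met if and only if
\begin{equation}\label{eq:feas}
p(J)\le\int_0^\infty g\big(N^C_J(t)\big)\,dt \qquad\text{for all } J\subseteq[n].
\end{equation}
In polynomial time one can find either a schedule or a set $J$ violating \eqref{eq:feas}.
\end{theorem}

\paragraph{Knapsack cover (KC) inequalities.}
If non-negative numbers $a_j$ satisfy $\sum_ja_j\ge D>0$, then also $\sum_j\min(D,a_j)\ge D$. Carr et al.~\cite{CFLP} strengthened covering LPs by applying this to the demand that remains after any partial solution. They also showed how to use such inequalities without a full separation oracle: it suffices to have a procedure that either rounds a given point or finds an inequality that it violates.

\paragraph{Tail bounds.}
Let $Y$ be a sum of independent random variables in $[0,1]$, let $\mu=\E Y$, and let $\Lambda\ge2$. By the standard Chernoff bounds, each of the following statements fails with probability at most $e^{-\Lambda/8}$:
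\begin{equation}\label{eq:chernoff}
Y\ge\frac\mu2-\Lambda;\qquad\quad Y\ge\frac\mu2\ \ (\text{if }\mu\ge\Lambda);\qquad\quad Y\le3\Lambda\ \ (\text{if }\mu\le\Lambda+1).
\end{equation}

\subsection{Organization and Overview}
Section~\ref{sec:geom} expresses feasibility through curves and rectangles, and reduces Theorem~\ref{thm:main} to a rounding statement. Section~\ref{sec:round} proves that statement. The clusters are constructed in Sections~\ref{sec:chain} and~\ref{sec:clusters}, a single cluster is handled in Section~\ref{sec:slice}, and Section~\ref{sec:alg} gives the algorithm. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

\section{Geometric view of related machines}\label{sec:geom}
A \emph{curve} is given by its slope, a non-negative step function $\sigma$ on $(0,T]$. Its height at time $t$ is $\psi_\sigma(t)=\int_0^t\sigma$. We write $\|\sigma\|=\int_0^T|\sigma|$.

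\begin{lemma}\label{lem:curves}
Deadlines $C_j\le T$ are feasible if and only if every curve $\sigma$ satisfies
\begin{equation}\label{eq:curve}
\sum_j\big(p_j-\psi_\sigma(C_j)\big)_+\le\int_0^T\varphi(\sigma(t))\,dt .
\end{equation}
If $J$ violates \eqref{eq:feas}, then $\sigma(t)=s_{N_J^C(t)+1}$ satisfies $\sum_{j\in J}(p_j-\psi_\sigma(C_j))>\int_0^T\varphi(\sigma)$.
\end{lemma}
\begin{proof}
For all $k$ and all $y\ge0$ we have $g(k)\le ky+\varphi(y)$, with equality at $y=s_{k+1}$. Also $\sum_{j\in J}\psi_\sigma(C_j)=\int N_J^C\,\sigma$. Hence
\[ \sum_{j\in J}\big(p_j-\psi_\sigma(C_j)\big)-\int\varphi(\sigma)\ \le\ p(J)-\int g(N_J^C), \]
with equality for the curve in the statement. Maximizing over $J$ and applying Theorem~\ref{thm:feas} finishes the proof.
\end{proof}

\paragraph{Rectangles.}
Fix a vector $c$ of \emph{base deadlines}, which need not be feasible. The \emph{demand} of a curve is
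\[ D(\sigma)=\sum_j\big(p_j-\psi_\sigma(c_j)\big)_+-\int_0^T\varphi(\sigma). \]
For $d>c_j$, the \emph{capacity} obtained by postponing job $j$ to $d$ is
\begin{equation}\label{eq:G}
G_j(\sigma,d)=\big(p_j-\psi_\sigma(c_j)\big)_+-\big(p_j-\psi_\sigma(d)\big)_+=\int_{c_j}^{d}\sigma(t)\,\one[\psi_\sigma(t)<p_j]\,dt .
\end{equation}
This is the height that the curve gains in the rectangle $(c_j,d]\times[0,p_j)$. We set $G_j(\sigma,d)=0$ for $d\le c_j$. Lemma~\ref{lem:curves} now takes the following form.

\begin{observation}\label{obs:cover}
Deadlines $C$ with $c_j\le C_j\le T$ are feasible if and only if $\sum_jG_j(\sigma,C_j)\ge D(\sigma)$ for every curve $\sigma$.
\end{observation}

\paragraph{Candidate deadlines.}
Using Theorem~\ref{thm:feas} we can test whether $\OPT$ is $0$ or $\infty$, so assume that it is neither. Let $\Gamma$ be a guess for $\OPT$. For each job $j$ and $i=0,\dots,\lceil\log_2n\rceil$, the latest integer $d\in[1,T]$ with $f_j(d)\le2^i\Gamma/n$, if there is one, is a \emph{candidate} for $j$. If $\Gamma\ge\OPT$, then moving every optimal completion time up to the next candidate gives feasible deadlines of cost at most $2\OPT+\Gamma\le3\Gamma$.

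The candidates of all jobs cut $(0,T]$ into $K=O(n\log n)$ intervals, open on the left, which we call \emph{periods}.

\paragraph{The LP.}
A fractional solution $x$ gives each job $j$ a probability distribution $(x_{j,d})_d$ on its candidates. Let $X_j$ denote a random deadline with this distribution, and let $\cost(x)=\sum_j\E f_j(X_j)$. For base deadlines $c$ and $\theta>0$, put
\[ W_\theta(\sigma)=\sum_j\E\big[\min(\theta,G_j(\sigma,X_j))\big]. \]
This is linear in $x$. The KC inequality of $c$ and $\sigma$, imposed whenever $D(\sigma)>0$, is
\begin{equation}\label{eq:kc}
W_{D(\sigma)}(\sigma)\ \ge\ D(\sigma).
\end{equation}
It holds for all feasible integral solutions $X$, by Observation~\ref{obs:cover} applied to the feasible deadlines $\max(X_j,c_j)$. For identical machines, these are essentially the job cover inequalities of~\cite{Mos}.

\begin{theorem}\label{thm:round}
There are $\beta=O(\log n)$ and an algorithm with expected polynomial running time that, given a fractional solution $x$, returns one of the following:
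\begin{itemize}
\item[(i)] feasible deadlines of cost at most $8\beta\cdot\cost(x)$;
\item[(ii)] an inequality \eqref{eq:kc} that $x$ violates, with encoding length polynomial in that of the instance.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Gamma=1,2,4,\dots$, run the ellipsoid method on the fractional solutions with $\cost(x)\le3\Gamma$, using Theorem~\ref{thm:round} as the separation routine. Stop as soon as outcome (i) occurs. If it does not occur for some $\Gamma$, then after polynomially many steps the method certifies that no such fractional solution satisfies all the returned inequalities~\cite{GLS}. This cannot happen for $\Gamma\ge\OPT$. So we stop with $\Gamma<2\OPT$, and obtain a schedule of cost at most $48\beta\cdot\OPT$.
\end{proof}

\section{Covering curves by rectangles}\label{sec:round}
We now prove Theorem~\ref{thm:round}. Let $\beta=832\Lambda$, where $\Lambda=O(\log n)$ is an integer, at least $2$, that we fix in Section~\ref{sec:alg}.

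\paragraph{The rounding.}
Let $c_j$ be the largest candidate with $\Pr[X_j\ge c_j]\ge1/\beta$. These are the base deadlines for the rest of the section. They satisfy
\[ \Pr[X_j>c_j]<1/\beta \qquad\text{and}\qquad f_j(c_j)\le\beta\,\E f_j(X_j). \]
In a \emph{trial}, each job independently takes the deadline $C_j=d$ with probability $\beta x_{j,d}$ for every candidate $d>c_j$, and takes $C_j=c_j$ with the remaining probability. The expected cost of a trial is at most $2\beta\cdot\cost(x)$.

\paragraph{Witnesses.}
Write $N_J$ for $N_J^c$, and let
\[ D(J,\sigma)=\sum_{j\in J}\big(p_j-\psi_\sigma(c_j)\big)-\int_0^T\varphi(\sigma). \]
Thus $D(\sigma)=\max_JD(J,\sigma)$.

\begin{definition}
A \emph{witness} is a non-decreasing curve $\sigma$ that is constant on each period and has values in $\{s_1,\dots,s_m,0\}$, together with a set $J$ such that $D(J,\sigma)>0$ and $\sigma(t)\le s_{N_J(t)+1}$ for all $t$.
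\end{definition}

Suppose that a trial gives infeasible deadlines $C$. Theorem~\ref{thm:feas} and Lemma~\ref{lem:curves} provide a set $J$ and a curve $\sigma$. Since $c\le C$, they form a witness. Since $\sigma$ violates \eqref{eq:curve}, we also have
\begin{equation}\label{eq:violated}
\sum_jG_j(\sigma,C_j)<D(\sigma).
\end{equation}

\paragraph{Scales.}
The function $\theta\mapsto W_\theta(\sigma)$ is non-decreasing and concave, and it vanishes at $0$. So $W_\theta(\sigma)/\theta$ is non-increasing. In particular, for any curve $\sigma$ whose KC inequality holds (or is vacuous),
\begin{equation}\label{eq:light}
W_\theta(\sigma)<\theta \quad\Longrightarrow\quad D(\sigma)<\theta .
\end{equation}
The \emph{scale} $\theta(\sigma)$ of a witness is the smallest $\theta\in\{1,2,4,\dots\}$ with $W_\theta(\sigma)\le\theta/4$. As $W_\theta(\sigma)\le T$, the scale is at most $8T$. The demand of a witness is a positive integer. So if its KC inequality holds, then $\theta(\sigma)>D(\sigma)\ge1$. By minimality of the scale,
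\begin{equation}\label{eq:mass}
W_\theta(\sigma)\ge W_{\theta/2}(\sigma)>\theta/8 \qquad\text{for every power of two }\theta\in[2,\theta(\sigma)].
\end{equation}

\subsection{Witnesses are almost totally ordered}\label{sec:chain}
Consider two witnesses $(\sigma,J)$ and $(\sigma',J')$. Let $\theta=\max(\theta(\sigma),\theta(\sigma'))$, and let
\[ A(t)=\int_0^t(\sigma-\sigma')_+, \qquad B(t)=\int_0^t(\sigma'-\sigma)_+ . \]
We associate up to three further curves with this pair. The first two are the pointwise minimum $\sigma_\wedge$ and the pointwise maximum $\sigma_\vee$ of the slopes.

The third is defined only if $\max(A(T),B(T))\ge2\theta$. Let $t^*$ be the first time at which $\max(A,B)=2\theta$, and name the witnesses so that $A(t^*)=2\theta\ge B(t^*)$. The \emph{splice} $\rho$ equals $\sigma$ on $(0,t^*]$ and equals $\sigma_\vee$ afterwards.

A list of witnesses is \emph{consistent} if $x$ satisfies the KC inequalities of all its members and of all curves associated with pairs of members. Consistency can be checked in time polynomial in the length of the list.

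\begin{lemma}\label{lem:chain}
Any two witnesses in a consistent list satisfy $\min(A(T),B(T))<3\theta$.
\end{lemma}

Write $\psi,\psi',\psi_\wedge,\psi_\vee$ for the heights of $\sigma,\sigma',\sigma_\wedge,\sigma_\vee$. Then
\[ \psi=\psi_\wedge+A,\qquad \psi'=\psi_\wedge+B,\qquad \psi_\vee=\psi_\wedge+A+B. \]
Also $\varphi(\sigma_\wedge)+\varphi(\sigma_\vee)=\varphi(\sigma)+\varphi(\sigma')$ at every time. We first bound the demands of the uncrossed curves.

\begin{claim}\label{cl:uncross}
$D(\sigma_\wedge)<\theta$ and $D(\sigma_\vee)<\theta$.
\end{claim}
\begin{proof}
Let $\Delta$ be the larger of the two demands, attained by $\tilde\sigma\in\{\sigma_\wedge,\sigma_\vee\}$, and suppose that $\Delta\ge\theta$. Define
\[ \tau_j(t)=(p_j-\psi_\wedge(t))_++(p_j-\psi_\vee(t))_+-(p_j-\psi(t))_+-(p_j-\psi'(t))_+ . \]
As $y\mapsto(p_j-y)_+$ is convex, $\tau_j(t)\ge0$. Moreover,
\[ \sum_j\tau_j(c_j)=D(\sigma_\wedge)+D(\sigma_\vee)-D(\sigma)-D(\sigma')\le2\Delta. \]
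For $d>c_j$, equation \eqref{eq:G} gives
\[ G_j(\tilde\sigma,d)\le G_j(\sigma_\wedge,d)+G_j(\sigma_\vee,d)=G_j(\sigma,d)+G_j(\sigma',d)+\tau_j(c_j)-\tau_j(d). \]
Drop the last term, truncate at $\Delta$, and take expectations. Since $\Pr[X_j>c_j]<1/\beta$, and $\Delta$ is at least the scale of both witnesses,
\[ W_\Delta(\tilde\sigma)\le W_\Delta(\sigma)+W_\Delta(\sigma')+\frac{2\Delta}\beta\le\frac\Delta4+\frac\Delta4+\frac{2\Delta}\beta<\Delta. \]
This contradicts the KC inequality of $\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
If $A(T)$ and $B(T)$ are both below $2\theta$, we are done. So assume that $t^*$ and the splice $\rho$ are defined. We show that $B(T)<3\theta$.

Comparing the terms of each job, and then using Claim~\ref{cl:uncross},
\begin{align*}
\sum_{j\in J\setminus J'}A(c_j)+\sum_{j\in J'\setminus J}B(c_j)
&=D(J\cap J',\sigma_\vee)+D(J\cup J',\sigma_\wedge)-D(J,\sigma)-D(J',\sigma')\\
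&<2\theta .
\end{align*}
As $A(t^*)=2\theta$, every $j\in J\setminus J'$ has $c_j<t^*$. Therefore
\begin{equation}\label{eq:counts}
N_J(t)\le N_{J'}(t)\qquad\text{for }t>t^*.
\end{equation}

Next we bound the demand of the splice. We have $\psi_\rho\ge\psi$ everywhere. We also have $\psi_\rho\ge\psi'$ on $[t^*,T]$, because $\psi(t^*)-\psi'(t^*)=A(t^*)-B(t^*)\ge0$ and $\rho\ge\sigma'$ after $t^*$. At each time, $\rho$ equals $\sigma$, or else the time is after $t^*$ and $\rho$ equals $\sigma'$. Hence
\[ \rho(t)\,\one[\psi_\rho(t)<p_j]\le\sigma(t)\,\one[\psi(t)<p_j]+\sigma'(t)\,\one[\psi'(t)<p_j]. \]
By \eqref{eq:G}, it follows that $W_\theta(\rho)\le W_\theta(\sigma)+W_\theta(\sigma')\le\theta/2$. So $D(\rho)<\theta$ by \eqref{eq:light}.

Finally, consider a time $t>t^*$ with $\sigma'(t)>\sigma(t)$. By the definition of a witness, at least $N_{J'}(t)+1$ machines have speed at least $\sigma'(t)$. Together with \eqref{eq:counts}, this gives
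\[ \varphi(\sigma(t))-\varphi(\sigma'(t))\ge(N_J(t)+1)\,(\sigma'(t)-\sigma(t)). \]
These are the only times at which $\rho$ and $\sigma$ differ. Thus
\[ D(J,\rho)-D(J,\sigma)=\int_{t^*}^T\big[\varphi(\sigma)-\varphi(\rho)-N_J\,(\rho-\sigma)\big]\ \ge\ B(T)-B(t^*). \]
Since $D(J,\sigma)>0$, we get $B(T)<B(t^*)+D(\rho)<3\theta$.
\end{proof}

\subsection{Polynomially many clusters}\label{sec:clusters}
A \emph{cell} is a pair $(I,k)$, where $I$ is a period and $k\in[m]$. Its weight is $|I|(s_k-s_{k+1})$. There are $Q=mK$ cells. A witness $\sigma$ \emph{contains} the cell $(I,k)$ if $\sigma\ge s_k$ on $I$. Then $\|\sigma\|$ is the total weight of the cells that $\sigma$ contains. Likewise, $A(T)$ is the weight of the cells contained in $\sigma$ but not in $\sigma'$.

For a witness $\sigma$ with scale $\theta$, let $H$ be the set of all cells of weight at least $3\theta$, and let $H_\sigma\subseteq H$ consist of those that $\sigma$ contains. Let $\lambda(H)<3Q\theta$ be the total weight of the cells outside $H$. The \emph{signature} of $\sigma$ is
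\[ (H,H_\sigma)\quad\text{if }\lambda(H)\le\frac{\theta}{4n}, \qquad\qquad \Big(H,H_\sigma,\theta,\big\lfloor\|\sigma\|/\theta\big\rfloor\Big)\quad\text{otherwise.} \]
The short signatures omit the scale. This is what makes the following bound independent of the size of the numbers.

\begin{lemma}\label{lem:count}
The witnesses in a consistent list have at most $Z$ distinct signatures, for some $Z=n^{O(1)}$ that depends only on $n$.
\end{lemma}
\begin{proof}
The set $H$ is determined by a threshold on the weights, so it has at most $Q+1$ possible values. Fix $H$. If two witnesses with this $H$ had incomparable sets $H_\sigma$ and $H_{\sigma'}$, then $A(T)$ and $B(T)$ would both be at least $3\max(\theta(\sigma),\theta(\sigma'))$. This contradicts Lemma~\ref{lem:chain}. So the sets $H_\sigma$ form a chain, and there are at most $Q+1$ of them.

In a long signature, $\theta$ is a power of two between $\lambda(H)/(3Q)$ and $4n\lambda(H)$, which leaves $O(\log n)$ choices. Given $H$, $H_\sigma$ and $\theta$, the value $\|\sigma\|$ lies in an interval of length $\lambda(H)<3Q\theta$. So the last entry has at most $3Q+1$ choices. In total there are $O(Q^3\log n)$ signatures.
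\end{proof}

\begin{lemma}\label{lem:close}
Let $\sigma_0$ and $\sigma$ be witnesses in a consistent list with the same signature, and suppose that $\theta_0:=\theta(\sigma_0)\le\theta(\sigma)$. Then
\[ \|\sigma-\sigma_0\|\le7\theta_0,\qquad D(\sigma)<\theta_0,\qquad W_{\theta_0}(\sigma)>\theta_0/8 . \]
\end{lemma}
\begin{proof}
The third inequality is \eqref{eq:mass}.

Suppose that the signature is long. Then $\theta(\sigma)=\theta_0$, and so $D(\sigma)<\theta_0$. For this pair, $|A(T)-B(T)|=\big|\|\sigma\|-\|\sigma_0\|\big|<\theta_0$. By Lemma~\ref{lem:chain},
\[ \|\sigma-\sigma_0\|=|A(T)-B(T)|+2\min(A(T),B(T))<7\theta_0. \]

Suppose that the signature is short. The two witnesses agree on $H$, so $\|\sigma-\sigma_0\|\le\lambda(H)\le\theta_0/(4n)$. By \eqref{eq:G}, $|G_j(\sigma,d)-G_j(\sigma_0,d)|\le2\|\sigma-\sigma_0\|$ for all $j$ and $d$. Hence $W_{\theta_0}(\sigma)\le\theta_0/4+\theta_0/2<\theta_0$, and \eqref{eq:light} gives $D(\sigma)<\theta_0$.
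\end{proof}

\subsection{Slicing by height}\label{sec:slice}
We now show that a single trial supplies enough capacity to all curves near a fixed one.

\begin{lemma}\label{lem:slice}
Fix a non-decreasing curve $\sigma_0$ and a number $\theta>0$. With probability at least $1-O(n^3K)\,e^{-\Lambda/8}$, the deadlines $C$ of a trial satisfy
\[ \beta\,W_\theta(\sigma)\ \le\ 4\sum_jG_j(\sigma,C_j)+100\Lambda\theta \]
simultaneously for all curves $\sigma$ with $\|\sigma-\sigma_0\|\le7\theta$.
\end{lemma}

Let $\delta=7\theta$ and $\psi_0=\psi_{\sigma_0}$. Number the jobs so that $p_1\ge\dots\ge p_n$. A \emph{block} is a set of consecutively numbered jobs. All expectations below are over the trial, for a fixed curve.

\paragraph{Top jobs.}
Let $a_j(t)=\one[c_j<t\le C_j]$ indicate that the rectangle of $j$ is present at time $t$. Let $\Top(t)$ be the shortest prefix of the jobs with $\sum_{j\in\Top(t)}\E a_j(t)\ge\Lambda$, or the set of all jobs if no such prefix exists. This set is not random, and $\sum_{j\in\Top(t)}\E a_j(t)\le\Lambda+1$. Put
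\[ b_j(t)=a_j(t)\,\one[j\in\Top(t)]. \]
Both $a_j$ and $b_j$ are constant on each period.

\paragraph{Slices.}
For a number $h$, let $t_j(h)$ be the time at which the shifted curve $\psi_0+h$ reaches height $p_j$. We define it only if $0<p_j-h\le\psi_0(T)$. It is then unique, since $\sigma_0$ is non-decreasing. Set $Y_j(h)=b_j(t_j(h))$ if $t_j(h)$ is defined, and $Y_j(h)=0$ otherwise.

The random variable $Y_j(h)$ depends on $h$ only through the period that contains $t_j(h)$, and $t_j(h)$ is monotone in $h$. So as $h$ varies we see only $O(nK)$ different random vectors $(Y_j(h))_j$. We also define
\[ U_j=\int_0^T\sigma_0(t)\,b_j(t)\,\one[\psi_0(t)<p_j-\delta]\,dt . \]

\paragraph{The good event.}
We require the following.
\begin{itemize}
\item[(a)] For every $t$ we have $\sum_jb_j(t)\le3\Lambda$. Also, every prefix $P$ with $\sum_{j\in P}\E a_j(t)\ge\Lambda$ has $\sum_{j\in P}a_j(t)\ge\frac12\sum_{j\in P}\E a_j(t)$.
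\item[(b)] For every $h$ and every block $P$, we have $\sum_{j\in P}Y_j(h)\ge\frac12\sum_{j\in P}\E Y_j(h)-\Lambda$.
\item[(c)] $\sum_j\min(\theta,U_j)\ge\frac12\sum_j\E\min(\theta,U_j)-\Lambda\theta$.
\end{itemize}
These are $O(n^3K)$ conditions on sums of independent variables, each of a form listed in \eqref{eq:chernoff}. So they all hold with the probability stated in the lemma. None of them refers to $\sigma$.

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Assume (a)--(c), and let $\|\sigma-\sigma_0\|\le\delta$. Write $\psi=\psi_\sigma$, $G_j=G_j(\sigma,C_j)$ and $G=\sum_jG_j$. The displacement $y=\psi-\psi_0$ is continuous and piecewise linear. Its total variation is at most $\delta$, and $|y|\le\delta$. By \eqref{eq:G}, $G_j=G_j^{\rm top}+G_j^{\rm rest}$, where
\[ G_j^{\rm top}=\int_0^T\sigma\,b_j\,\one[\psi<p_j], \qquad G_j^{\rm rest}=\int_0^T\sigma\,(a_j-b_j)\,\one[\psi<p_j]. \]

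\emph{Jobs outside the top.}
At time $t$, the jobs with $p_j>\psi(t)$ form a prefix. If this prefix contains a job outside $\Top(t)$, then the second part of (a) applies to it. So in all cases,
\[ \sum_{j:\,p_j>\psi(t)}a_j(t)\ \ge\ \frac12\sum_{j:\,p_j>\psi(t)}\E\big[a_j(t)-b_j(t)\big]. \]
Multiplying by $\sigma(t)$ and integrating gives
\begin{equation}\label{eq:rest}
\sum_j\E G_j^{\rm rest}\le2G .
\end{equation}

\emph{Replacing the slope.}
Let $\hat G_j=\int_0^T\sigma_0\,b_j\,\one[\psi<p_j]$. Then $\sum_j|G_j^{\rm top}-\hat G_j|\le\int|\sigma-\sigma_0|\sum_jb_j$. By (a) and the definition of $\Top(t)$,
\begin{equation}\label{eq:freeze}
\sum_j|G_j^{\rm top}-\hat G_j|\le3\Lambda\delta, \qquad \sum_j\E|G_j^{\rm top}-\hat G_j|\le2\Lambda\delta .
\end{equation}

\emph{Slicing.}
In the integral defining $\hat G_j$, substitute $h=p_j-\psi_0(t)$, so that $dh=-\sigma_0(t)\,dt$. The condition $\psi(t)<p_j$ becomes $y(t)<h$. It always holds for $h>\delta$ and never holds for $h\le-\delta$. Therefore
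\[ \hat G_j=U_j+V_j, \qquad\text{where}\quad V_j=\int_{-\delta}^{\delta}Y_j(h)\,\one\big[y(t_j(h))<h\big]\,dh . \]
Let $\kappa(h)$ be the number of connected components of $\{t\in[0,T]:y(t)<h\}$. For fixed $h$, the time $t_j(h)$ is monotone in $p_j$. So the jobs with $t_j(h)$ in a given component form a block, and the jobs with $y(t_j(h))<h$ form at most $\kappa(h)$ disjoint blocks. Applying (b) to each block and integrating over $h$,
\[ \sum_jV_j\ge\frac12\sum_j\E V_j-\Lambda\int_{-\delta}^{\delta}\kappa(h)\,dh . \]
Now $\kappa(h)$ is at most one plus the number of solutions of $y(t)=h$. Each linear piece of $y$ contributes one solution for every $h$ in its range, apart from finitely many $h$ that come from flat pieces. So the number of solutions integrates to the total variation of $y$. Hence $\int_{-\delta}^\delta\kappa\le3\delta$, and
\begin{equation}\label{eq:V}
\sum_jV_j\ge\frac12\sum_j\E V_j-3\Lambda\delta .
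\end{equation}

\emph{Combining the bounds.}
By \eqref{eq:freeze}, $G\ge\sum_j(U_j+V_j)-3\Lambda\delta$. With (c) and \eqref{eq:V}, this yields
\begin{equation}\label{eq:top}
\sum_j\big(\E\min(\theta,U_j)+\E V_j\big)\le2G+2\Lambda\theta+12\Lambda\delta .
\end{equation}
By the definition of a trial, $\beta W_\theta(\sigma)=\sum_j\E\min(\theta,G_j)$. Also
\[ \min(\theta,G_j)\le\min(\theta,U_j)+V_j+G_j^{\rm rest}+|G_j^{\rm top}-\hat G_j| . \]
Adding \eqref{eq:top}, \eqref{eq:rest} and the second bound in \eqref{eq:freeze}, we obtain
\[ \beta W_\theta(\sigma)\le4G+2\Lambda\theta+14\Lambda\delta=4G+100\Lambda\theta. \qedhere \]
\end{proof}

\subsection{The $O(\log n)$ approximation}\label{sec:alg}
Choose $\Lambda=O(\log n)$ so that the failure probability in Lemma~\ref{lem:slice} is at most $1/(4Z)$. The algorithm starts with an empty list of witnesses and repeats the following steps.
\begin{enumerate}
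\item Perform a new, independent trial, obtaining deadlines $C$.
\item If $C$ is feasible and costs at most $8\beta\cdot\cost(x)$, return it.
\item If $C$ is infeasible, add the resulting witness to the list. If the list is no longer consistent, return a violated KC inequality.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Any output is of type (i) or (ii). The curves that we check have integer slopes and integer breakpoints, except for the breakpoint $t^*$ of a splice, which is a rational number with denominator at most $s_1$. So the returned inequalities have polynomial encoding length. It remains to bound the number of trials.

Before a trial, the list is consistent. For each signature in it, pick a witness of the smallest scale and call it a \emph{center}. By Lemma~\ref{lem:count} there are at most $Z$ centers, and they are fixed before the trial is drawn. Call the trial \emph{good} if it costs at most $8\beta\cdot\cost(x)$ and the conclusion of Lemma~\ref{lem:slice} holds for every center $\sigma_0$, with $\theta=\theta(\sigma_0)$. By Markov's inequality and a union bound, the trial is good with probability at least $1/2$, whatever happened earlier.

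Suppose that a good trial does not stop the algorithm. Then it adds a witness $\sigma$, and the list remains consistent. We claim that no earlier witness has both the signature and the scale of $\sigma$. Otherwise, some center $\sigma_0$ has the same signature as $\sigma$ and has scale $\theta_0\le\theta(\sigma)$. Lemmas~\ref{lem:close} and~\ref{lem:slice} then give
\[ 4\sum_jG_j(\sigma,C_j)\ \ge\ \beta W_{\theta_0}(\sigma)-100\Lambda\theta_0\ >\ 104\Lambda\theta_0-100\Lambda\theta_0\ >\ 4D(\sigma), \]
which contradicts \eqref{eq:violated}.

A consistent list has at most $Z\log_2(8T)$ distinct pairs of signature and scale. So the algorithm stops within $Z\log_2(8T)+1$ good trials. The number of trials is therefore dominated by a sum of polynomially many geometric variables of mean $2$. As each trial takes time polynomial in the input and in the length of the list, the expected running time is polynomial.
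\end{proof}

\section{Hardness of approximation}\label{sec:hard}
On identical machines, the regions below the capacity profiles have linear union complexity, and this is the source of the constant in~\cite{BB}. On related machines, the profile of a job can be a shifted and scaled copy of the speed sequence. We use this to encode an arbitrary set system.

Take a Set Cover instance with elements $1,\dots,u$, where $u\ge2$, and with sets $S_1,\dots,S_r$ that cover all elements. For some constant $\gamma'>0$, it is NP-hard to approximate the minimum size of a cover within $\gamma'\log u$ on instances with $r\le u^{O(1)}$~\cite{RS,DS}. We build a GSP instance with $n=m=(r+1)u$ and the same optimum value.

\paragraph{Machines.}
Let $R=\max(4,r+1)$. Put $\chi(k)=1$ if $k=(i-1)u+e+1$ for some $i\in[r]$ and $e\in S_i$, and put $\chi(k)=0$ otherwise. The speeds are
\[ s_k=R^{2(m-k)+\chi(k)}, \qquad k=1,\dots,m. \]
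Thus $s_{k+1}\le s_k/R$.

\paragraph{Times.}
Let $L=2mR^4$ and $\ell_i=R^{2(i-1)u+2}$. Set $t_r=L$, set $t_{i-1}=t_i+\ell_i$ for $i=r,\dots,1$, and set $t_\infty=t_0+L$. These lengths are chosen so that
\begin{equation}\label{eq:gain}
\ell_i\,s_{(i-1)u+e+1}=R^{2(m-e)+\one[e\in S_i]} \qquad\text{for } i\in[r],\ e\in[u].
\end{equation}

\paragraph{Jobs.}
There is a set $\mathcal A$ of $a=ru$ \emph{anchor jobs}, in $r$ groups of $u$ jobs. The jobs of group $i$ have due date $t_i$. There are also $u$ \emph{element jobs}, with due date $t_\infty$. A job costs $0$ if it finishes by its due date and $\infty$ otherwise, with one exception in each group. The \emph{set job} of group $i$ may finish in $(t_i,t_{i-1}]$ at cost $1$.

In this section, $N_J(t)$ counts the jobs of $J$ whose due date is at least $t$, and $F(J)=\int_0^{t_\infty}g(N_J(t))\,dt$. The function $F$ is submodular, because $g$ is concave. An anchor job of group $i$ has size
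\[ \int_0^{t_i}\frac{g(N_{\mathcal A}(t))}{N_{\mathcal A}(t)}\,dt , \]
so that $p(\mathcal A)=F(\mathcal A)$. Element job $e$ has size
\[ q_e=\mu_e+D_e-D_{e-1}, \qquad\text{where}\quad \mu_e=\int_0^{t_\infty}s_{N_{\mathcal A}(t)+e}\,dt,\quad D_e=R^{2(m-e)+1},\quad D_0=0 . \]
Multiplying all times and sizes by $m!$ makes them integers without affecting feasibility. All numbers have polynomially many bits.

The final interval $(t_0,t_\infty]$ shows that $\mu_e\ge Ls_e\ge2|D_e-D_{e-1}|$. Hence $\mu_e/2\le q_e\le3\mu_e/2$. Since $\mu_{e+1}\le\mu_e/4$, we get $q_1>\dots>q_u>0$. So every set $\mathcal E$ of $e$ element jobs satisfies
\begin{equation}\label{eq:elem}
p(\mathcal E)\ \le\ \mu_1+\dots+\mu_e+D_e\ =\ F(\mathcal A\cup\mathcal E)-F(\mathcal A)+D_e ,
\end{equation}
with equality when $\mathcal E$ consists of the first $e$ element jobs.

\begin{claim}\label{cl:slack}
If $J$ does not contain all anchor jobs, then $p(J)\le F(J)$.
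\end{claim}
\begin{proof}
Let $\mathcal A'=J\cap\mathcal A$, $\mathcal E=J\setminus\mathcal A$ and $e=|\mathcal E|$. We use that $Ls_1/(2m)\ge D_1\ge D_e$.

First let $\mathcal A'\ne\emptyset$. The difference $F(\mathcal A')-p(\mathcal A')$ is the integral of $g(N_{\mathcal A'})-N_{\mathcal A'}\,g(N_{\mathcal A})/N_{\mathcal A}$ over $(0,t_1]$. The integrand is non-negative by concavity. On $(0,L]$, with $a'=|\mathcal A'|$ and $0<a'<a$, it equals
\[ g(a')-\frac{a'}{a}\,g(a)=\frac1a\sum_{k\le a'<l\le a}(s_k-s_l)\ \ge\ \frac{s_1-s_a}{a}\ \ge\ \frac{s_1}{2m}. \]
Thus $F(\mathcal A')\ge p(\mathcal A')+D_e$. By submodularity and \eqref{eq:elem}, $F(J)-F(\mathcal A')\ge p(\mathcal E)-D_e$. Adding the two inequalities gives $F(J)\ge p(J)$.

Now let $\mathcal A'=\emptyset$ and $e\ge1$. Then $F(J)=\sum_{k\le e}t_\infty s_k$. We have $t_\infty s_k\ge\mu_k$ for every $k$, and $t_\infty s_1-\mu_1\ge L(s_1-s_{a+1})\ge D_e$. So $F(J)\ge p(J)$ by \eqref{eq:elem}.
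\end{proof}

\begin{lemma}\label{lem:cover}
Let $I\subseteq[r]$. Give the set job of each group $i\in I$ the deadline $t_{i-1}$, and give every other job its due date as its deadline. These deadlines are feasible if and only if the sets $S_i$ with $i\in I$ cover all elements.
\end{lemma}
\begin{proof}
Postponing jobs only increases the right side of \eqref{eq:feas}. So by Claim~\ref{cl:slack}, we need only consider the sets $J=\mathcal A\cup\mathcal E$. The set $J=\mathcal A$ satisfies \eqref{eq:feas}. Let $|\mathcal E|=e\ge1$.

During $(t_i,t_{i-1}]$, the jobs of $J$ that have not passed their due dates are the $(i-1)u$ anchor jobs of groups $1,\dots,i-1$ and the $e$ element jobs. These intervals are disjoint for different $i$. Hence the right side of \eqref{eq:feas} equals
\[ F(J)+\sum_{i\in I}\ell_i\,s_{(i-1)u+e+1}. \]
By \eqref{eq:elem}, the largest value of $p(J)-F(J)$ over the sets $\mathcal E$ of size $e$ is $D_e$. So by \eqref{eq:gain}, the deadlines are feasible if and only if
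\[ \sum_{i\in I}R^{\one[e\in S_i]}\ \ge\ R \qquad\text{for all } e\in[u]. \]
As $|I|\le r<R$, this holds for $e$ exactly when some $S_i$ with $i\in I$ contains $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:cover}, a cover with $k$ sets gives a schedule of cost at most $k$. Conversely, the late set jobs of a schedule of finite cost $k$ give a cover with $k$ sets. The reduction therefore preserves approximation ratios, and $n=(r+1)u\le u^{O(1)}$.
\end{proof}

\appendix
\section{Feasible deadlines on related machines}\label{app}
We prove Theorem~\ref{thm:feas} with the flow network of Federgruen and Groenevelt~\cite{FG}. We use the following result of Gonzalez and Sahni~\cite{GS}. Amounts of work $z_j$ can be processed in an interval $I$ if and only if $\sum_{j\in J}z_j\le|I|\,g(|J|)$ for all $J$, and in that case a schedule can be found in polynomial time.

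Condition \eqref{eq:feas} is necessary, because at time $t$ the jobs of $J$ occupy at most $N_J^C(t)$ machines.

For sufficiency, cut time into intervals at the deadlines. The network has a node for each job, and a node for each pair $(I,k)$ of an interval $I$ and an index $k\in[m]$. Let $w_{I,k}=|I|(s_k-s_{k+1})$. The arcs are:
\begin{itemize}
\item from the source to job $j$, with capacity $p_j$;
\item from job $j$ to $(I,k)$ whenever $I\subseteq(0,C_j]$, with capacity $w_{I,k}$;
\item from $(I,k)$ to the sink, with capacity $k\,w_{I,k}$.
\end{itemize}
For every integer $N\ge0$ we have $\sum_k(s_k-s_{k+1})\min(k,N)=g(N)$. So the cheapest cut whose source side contains exactly the jobs of $J$ has value
\[ \sum_{j\notin J}p_j+\int_0^\infty g(N_J^C(t))\,dt . \]
If the maximum flow is less than $\sum_jp_j$, then a minimum cut gives a set $J$ that violates \eqref{eq:feas}. Otherwise, let $z_{j,I}$ be the total flow from job $j$ to the nodes of interval $I$. The same identity shows that $\sum_{j\in J}z_{j,I}\le|I|\,g(|J|)$ for all $J$. Scheduling each interval separately therefore meets all the deadlines. \qed

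\end{document}
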